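\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}
\def\Ent{\mathrm{Ent}}\def\Var{\mathrm{Var}}
\def\D{\mathscr D}\def\B{\mathscr B}\def\EE{\mathscr E}\def\I{\mathbf I}
\allowdisplaybreaks

\title{\bf Necessary and Sufficient Conditions for $\Phi$-Entropy Inequalities of Dissipative SDEs with Unimodal Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We characterize the $\Phi$-entropy inequality for the invariant measure of a dissipative SDE whose L\'evy measure is comparable to a radially decreasing one. No scaling condition is imposed, and the L\'evy measure may be finite. We also determine the exact range of drift bounds under which the inequality holds for the invariant measure, and, under a mild extra assumption, the exact range for the semigroup inequality uniform in time. These ranges depend on the noise only through its tail index and its total jump rate.
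\end{abstract}

\section{Introduction}

Call a non-affine convex function $\Phi\in C([0,\infty))\cap C^2((0,\infty))$ with $\Phi(0)=0$ \emph{admissible} if
$$\Psi_\Phi(u,v):=\Phi(u)-\Phi(v)-\Phi'(v)(u-v)$$
is convex on $(0,\infty)^2$. Call it \emph{balanced} if moreover $\Psi_\Phi(u,v)\le c_\Phi\Psi_\Phi(v,u)$ for some constant $c_\Phi$ and all $u,v>0$. The functions $u^p$, $p\in(1,2]$, are balanced. The function $u\log u$, which gives the modified log-Sobolev inequality, is admissible but not balanced.

Consider the SDE on $\R^d$
\begin{equation}\label{SDE}\d X_t=b(X_t)\d t+\sigma\d L_t,\end{equation}
where $\sigma$ is an invertible matrix and $L_t$ is a pure jump L\'evy process with L\'evy measure $\nu$, the jumps of size at most $1$ being compensated. For $\lambda_1\le\lambda_2<0$, let $\D(\lambda_1,\lambda_2)$ be the class of $b\in C^1(\R^d;\R^d)$ with bounded $\nabla b$ such that
$$\lambda_1|v|^2\le\langle\sigma^{-1}\nabla b(x)\sigma v,v\rangle\le\lambda_2|v|^2,\qquad x,v\in\R^d.$$
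Throughout the paper, ``decreasing'' is meant in the wide sense, and we assume:
\begin{enumerate}
\item[{\bf(H)}] $\kappa_1N(|z|)\le\frac{\nu(\d z)}{\d z}\le\kappa_2N(|z|)$ for constants $\kappa_1,\kappa_2>0$ and a decreasing function $N\not\equiv0$ on $(0,\infty)$, and $\int_{\{|z|>1\}}\log|z|\,\nu(\d z)<\infty$.
\end{enumerate}
Then the Markov semigroup $P_t$ of \eqref{SDE} has a unique invariant probability measure $\mu$. For a probability measure $m$ and $f$ in the set $\B_b^+$ of bounded positive measurable functions, put
$$\Ent_m^\Phi(f)=m(\Phi(f))-\Phi(m(f)),\qquad \Gamma_\Phi(f)(x)=\int_{\R^d}\Psi_\Phi\big(f(x+\sigma z),f(x)\big)\nu(\d z).$$
We ask when there is a constant $C$ such that
\begin{equation}\label{SE}P_t\Phi(f)-\Phi(P_tf)\le CP_t\Gamma_\Phi(f),\qquad t\ge0,\ f\in\B_b^+,\end{equation}
and when there is one such that
\begin{equation}\label{PE}\Ent_\mu^\Phi(f)\le C\mu(\Gamma_\Phi(f)),\qquad f\in\B_b^+.\end{equation}
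F.-Y. Wang \cite[Theorems 1.1 and 1.2]{W14} proved both inequalities when $N(r)=\rho(r)r^{-d-\alpha}$ with $\alpha\in(0,2)$ and $\rho$ decreasing, provided $\lambda_2(d+\alpha)<\lambda_1d$. We give the exact conditions for every noise satisfying (H). They involve the total jump rate $\Lambda=\nu(\R^d)\in(0,\infty]$ and the tail index of $L_1$,
$$\beta=\sup\Big\{\gamma\ge0:\ \sup_{r,s\ge1}\frac{s^\gamma F(sr)}{F(r)}<\infty\Big\}\in[0,\infty],\qquad F(r):=\P(|L_1|>r).$$

\begin{thm}\label{T1}Assume {\rm(H)}. Let $\lambda_1\le\lambda_2<0$ and let $\Phi$ be admissible.
\begin{enumerate}
\item[$(1)$] Suppose that either $\Phi$ is balanced or
\begin{equation}\label{HW}\liminf_{r\downarrow0}\frac{\nu(\{|z|>r\})}{\log(1/r)}>0.\end{equation}
Then \eqref{SE} holds for every $b\in\D(\lambda_1,\lambda_2)$ if and only if
\begin{equation}\label{C1}\lambda_2(d+\beta)<\lambda_1d.\end{equation}
\item[$(2)$] If $\Phi$ is balanced, then \eqref{PE} holds for every $b\in\D(\lambda_1,\lambda_2)$ if and only if
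\begin{equation}\label{C2}\lambda_2(d-1+\beta)<\lambda_1(d-1).\end{equation}
If $\Phi$ is not balanced, then \eqref{PE} holds for every $b\in\D(\lambda_1,\lambda_2)$ if and only if \eqref{C2} holds and $\Lambda>-\lambda_1d$.
\end{enumerate}
\end{thm}

Here $C$ may depend on $b$. Part (2) is derived from the following criterion for an individual drift. Let $B(x,r)$ denote the open ball, and set
$$W(r)=(1+r)^{-d}F(r).$$

\begin{thm}\label{T2}Assume {\rm(H)}. Let $b\in\D(\lambda_1,\lambda_2)$ with $\lambda_2<0$, and let $\Phi$ be admissible. Then $\mu$ has a density $p$.
\begin{enumerate}
\item[$(1)$] If $\Phi$ is balanced, \eqref{PE} holds if and only if $\beta>0$ and, for some $K\ge1$,
\begin{equation}\label{B1}\mu(B(x,1))\le KW(|x|/K),\qquad x\in\R^d.\end{equation}
\item[$(2)$] If $\Phi$ is not balanced, \eqref{PE} holds if and only if $\beta>0$ and, for some $K\ge1$,
\begin{equation}\label{B2}p(x)\le KW(|x|/K)\quad\text{for a.e. }x\in\R^d.\end{equation}
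\end{enumerate}
When $\Lambda>-\lambda_1d$, the bounds \eqref{B1} and \eqref{B2} are equivalent.
\end{thm}

For the usual noises, $\beta$ can be read off from $N$.

\begin{cor}\label{Cor}Assume {\rm(H)} and let $\lambda_1\le\lambda_2<0$.
\begin{enumerate}
\item[$(1)$] If $N(r)\asymp r^{-d-\alpha}$ as $r\to\infty$ for some $\alpha>0$, then $\beta=\alpha$. If $r^{d+\gamma}N(r)$ is eventually decreasing for some $\gamma>0$, then $\beta\ge\gamma$.
\item[$(2)$] Suppose that $r^\gamma N(r)$ is eventually decreasing for every $\gamma$, as for tempered, Gaussian or bounded jumps. For balanced $\Phi$, \eqref{SE} and \eqref{PE} hold for every $b\in\D(\lambda_1,\lambda_2)$. For any other admissible $\Phi$, \eqref{PE} holds for every such $b$ if and only if $\Lambda>-\lambda_1d$.
\end{enumerate}
\end{cor}

\paragraph{Remark 1.1.} (1) In the setting of \cite{W14} recalled above, $\beta\ge\alpha$, $\Lambda=\infty$, and \eqref{HW} holds. For stable-like noise, Theorem \ref{T1} says that the condition of \cite{W14} is optimal for \eqref{SE}, whereas for \eqref{PE} the optimal condition has $d-1$ in place of $d$. Unlike those of \cite{W14}, our constants are not explicit. We do not claim that \eqref{HW} is necessary; it plays no role for \eqref{PE}.

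(2) By Lemma \ref{L21}, \eqref{PE} implies $\Ent_\mu^\Phi(P_tf)\le\e^{-t/C}\Ent_\mu^\Phi(f)$. Conversely, exponential decay with any prefactor implies \eqref{PE}, by \eqref{FT} and the argument of \cite[Theorem 3.1]{W16}. So our results also characterize exponential convergence in $\Phi$-entropy.

(3) The proof in \cite{W14} rests on the inequality of Wu and Chafa\"i for Poisson measures \cite{Wu,Ch}. For $b(x)=-x$, \eqref{PE} goes back to Gentil and Imbert \cite{GI}, under a scaling condition on $\nu$. The criteria in \cite{WW,CW,JW} for non-local Dirichlet forms are stated in terms of a given reference density, which is not available here. Convergence in other distances is known for more general drifts, see e.g. \cite{Ma,La}.

(4) The idea of combining a finite-time entropy inequality with a Harnack inequality comes from the diffusion case \cite{W97}. The difficulty of carrying it over to jumps is discussed in \cite[Remark 3.1]{W16}. For stable noise, Harnack inequalities were recently obtained in \cite{ChW} by shifting one jump. We insert several jumps instead, and apply the resulting estimate only to the part of $\mu$ that a single jump does not account for.

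\medskip
Section 2 contains the finite-time inequality and a comparison of different $\Phi$. In Section 3 we estimate the transition probabilities, and in Section 4 we derive entropy inequalities from upper bounds. Theorem \ref{T2} is proved in Section 5, and Theorem \ref{T1} and Corollary \ref{Cor} in Section 6.

\section{The semigroup $\Phi$-entropy inequality in finite time}

After an affine change of variables and a change of $\kappa_1,\kappa_2$, we may assume that $\sigma=I$, $N(1)=1$ and $b(0)=0$; the change of compensator is absorbed in $b$. This alters $F$ only up to constant factors and dilations of its argument, so $\beta$, \eqref{B1} and \eqref{B2} are unaffected. Write
$$a=-\lambda_1,\qquad\lambda=-\lambda_2,\qquad\bar N=N\wedge1,\qquad\bar\nu(r)=\nu(\{|z|>r\}),$$
so that $\bar N=1$ on $[0,1]$. We often drop the subscript $\Phi$. Unnumbered constants $c,C>0$ and $K\ge1$ may change from line to line, and $|D|$ is the Lebesgue measure of $D$.

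Equation \eqref{SDE} can be solved for any c\`adl\`ag driving path. Its flow $X_{s,t}$, with $X_t=X_{0,t}$, consists of $C^1$ diffeomorphisms. With $\tau=t-s$,
\begin{equation}\label{FL}\e^{-a\tau}|x-y|\le|X_{s,t}(x)-X_{s,t}(y)|\le\e^{-\lambda\tau}|x-y|,\qquad\e^{-da\tau}\le\det\nabla X_{s,t}\le1.\end{equation}
Hence, for $f\ge0$ and decreasing $g\ge0$,
\begin{equation}\label{CV}\begin{split}\int f(X_{s,t}(x)+w)g(\e^{a\tau}|w|)\d w&\le\int f(X_{s,t}(x+z))g(|z|)\d z\\&\le\e^{da\tau}\int f(X_{s,t}(x)+w)g(\e^{\lambda\tau}|w|)\d w.\end{split}\end{equation}

Let $Y_t$ be the flow of $\dot y=b(y)$, and put $\Xi_t=\sup_x|X_t(x)-Y_t(x)|$. Gronwall's lemma gives $\Xi_t\le\e^{t\|\nabla b\|_\infty}\sup_{s\le t}|L_s|$. Removing the noise on one unit time interval after another and using \eqref{FL}, we see that $\Xi_t$ is stochastically dominated by $\e^{\|\nabla b\|_\infty}\sum_{0\le k\le t}\e^{-\lambda k}\xi_k$, where the $\xi_k$ are independent copies of $\sup_{s\le1}|L_s|$. By the logarithmic moment in (H), the family $(\Xi_t)_{t\ge0}$ is tight. Together with \eqref{FL}, this shows that $\mu$ exists, is unique, and is the weak limit of $P_t(x,\cdot)$.

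Ottaviani's inequality gives $\P(\xi_0>r)\le CF(r/2)$. So $\P(\Xi_t>r)\le C\sum_{0\le k\le t}F(\e^{\lambda k/2}r/K_1)$, where $K_1\ge1$ depends only on $\lambda$ and an upper bound of $\|\nabla b\|_\infty$. Therefore
\begin{equation}\label{XI}\P(\Xi_t>r)\le C(1+t)F(r/K_1),\qquad\sup_{t\ge0}\P(\Xi_t>r)\le CF(r/K_1)\ \text{ if }\beta>0.\end{equation}

We write $m\in\I(\Phi,C)$ if $\Ent^\Phi_m(f)\le Cm(\Gamma_\Phi(f))$ for all $f\in\B_b^+$. Convexity of $\Psi$ implies convexity of $(h,v)\mapsto h^2\Phi''(v)=\lim_{\vv\to0}2\vv^{-2}\Psi(v+\vv h,v)$. It follows that $1/\Phi''$ is finite, positive and concave, cf. \cite{Ch}. Thus $\Phi''$ is decreasing and $u\Phi''(u)$ is increasing. In particular $\Gamma(f+\vv)\le\Gamma(f)$, so we may always assume $\inf f>0$.

The next lemma is a variant of the estimates in \cite{W14}.

\begin{lem}\label{L21}For $t\ge0$ and $f\in\B_b^+$,
\begin{gather}
\int\Psi\big(P_tf(x+z),P_tf(x)\big)N(\e^{-\lambda t}|z|)\d z\le\kappa_1^{-1}\e^{dat}P_t\Gamma(f)(x),\label{GR}\\
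P_t\Phi(f)-\Phi(P_tf)\le\kappa_2\kappa_1^{-1}t\e^{dat}P_t\Gamma(f).\label{FT}
\end{gather}
If $mP_s\in\I(\Phi,C)$ for all $s\in[0,t]$, then
\begin{equation}\label{DE}\Ent_m^\Phi(P_tf)\le\e^{-t/C}\Ent^\Phi_{mP_t}(f).\end{equation}
\end{lem}

\begin{proof}Jensen's inequality for $\Psi$ and \eqref{CV} give \eqref{GR}. Let $\widetilde{\mathcal N}$ be the compensated jump measure of $L$. Then
$$f(X_t(x))=P_tf(x)+\int_0^t\!\!\int\big\{P_{t-s}f(X_{s-}(x)+z)-P_{t-s}f(X_{s-}(x))\big\}\widetilde{\mathcal N}(\d s,\d z).$$
For $f\in C_b$ this follows from the martingale representation theorem, by identifying the jumps of $P_{t-s}f(X_s)$. It extends to bounded measurable $f$ by the It\^o isometry and the monotone class theorem. It\^o's formula now yields
$$P_t\Phi(f)-\Phi(P_tf)=\int_0^tP_s\Gamma(P_{t-s}f)\d s,$$
and \eqref{FT} follows from \eqref{GR}. The same identity shows that $H(s)=\Ent^\Phi_{mP_s}(P_{t-s}f)$ is absolutely continuous with $H'(s)=mP_s(\Gamma(P_{t-s}f))$. Under the last hypothesis $H'\ge H/C$, which gives \eqref{DE}.
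\end{proof}

The following elementary lemma reduces the proofs of sufficiency to $u^2$ and $u\log u$. See \cite{APS} for related comparisons in the reversible case.

\begin{lem}\label{L22}Let $\Phi$ be admissible. Then $\I(\Phi,C)\subset\I(u^2,C)$ and $\I(u\log u,C)\subset\I(\Phi,4C)$. If $\Phi$ is balanced, then $\I(u^2,C)\subset\I(\Phi,8c_\Phi C)$.\end{lem}

\begin{proof}For the first inclusion, take $f=1+\vv g$ and let $\vv\to0$.

Next, $k(u)=u\Phi''(u)$ is increasing and $k(u)/u$ is decreasing. So the least concave majorant of $k$ is at most $2k$. It has the form $c_0+c_1u+\int(u\wedge s)\pi(\d s)$, with $c_0,c_1\ge0$ and a measure $\pi$ on $(0,\infty)$. Hence
$$\tfrac12\Phi''(u)\le\frac{c_0}u+c_1+\int\frac{s\,\pi(\d s)}{u+s}\le2\Phi''(u).$$
Both sides of the $\Phi$-entropy inequality are linear and monotone in $\Phi''$. If $m\in\I(u\log u,C)$, the inequality holds for $\Phi''=1/(u+s)$, by taking $f+s$, and for $\Phi''=1$, by the first inclusion. This proves the second inclusion.

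Finally, let $\chi'=\sqrt{\Phi''}$, $0<v<u$ and $Q=(u-v)^2\Phi''(u)$. On $[v,u]$ we have $\Phi''(u)\le\Phi''(s)\le u\Phi''(u)/s$, so that
$$Q\le(\chi(u)-\chi(v))^2\le4Q,\qquad Q/2\le\Psi(v,u)\le Q,\qquad\Psi(u,v)\ge Q/2.$$
For balanced $\Phi$ this gives $\frac18(\chi(u)-\chi(v))^2\le\Psi(u,v)\le c_\Phi(\chi(u)-\chi(v))^2$ for all $u,v>0$. Since $\Ent_m^\Phi(f)=\inf_{s>0}m(\Psi(f,s))$, it remains to apply the Poincar\'e inequality to $\chi(f)$.
\end{proof}

\section{Estimates on the transition probabilities}

The cost of covering a distance $r$ by several jumps is measured by the increasing function
$$V(r)=\min_{n\in\mathbb N}\,n\log\frac{\e n}{\bar N(r/n)},\qquad r\ge0.$$
It satisfies
\begin{equation}\label{V}V=1\text{ on }[0,1],\qquad V(2r)\le4V(r),\qquad V(r)={\rm O}(r\log r),\qquad\e^{-V(r)}\le\frac C{1+r}.\end{equation}
For the last three properties, respectively, replace $n$ by $2n$, take $n=\lceil r\rceil$, and use $\bar N(u)\le C/u$.

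\begin{lem}\label{L31}There are $c,M_0>0$, depending only on $\nu$ and $a$, such that
$$h(r):=c\big\{\bar N(\e^ar)+\e^{-M_0V(r)}\big\}$$
has the following properties. For $t\ge1$, $x\in\R^d$, $q>1$ and $f\ge0$,
\begin{gather}
\E\int f(X_t(x)+w)h(|w|)\d w\le C_q\big(P_tf^q(x)\big)^{1/q},\label{HA}\\
P_t(x,\d y)\ge\tfrac12h(|y-Y_t(x)|+R_0)\d y,\label{LB}
\end{gather}
where $C_q$ and $R_0$ do not depend on $t,x,f$.
\end{lem}

\begin{proof}(a) Let $Z$ be a compound Poisson process, active only on $[t-1,t]$, with L\'evy measure $\nu_*(\d z)=\kappa_1\bar N(|z|)\d z\le\nu(\d z)$. Put $\Lambda_*=\nu_*(\R^d)$. We claim that adding $Z$ to any fixed driving path displaces the solution at time $t$ by a vector whose law dominates $h(|w|)\d w$.

Add the jumps of $Z$ in chronological order. By \eqref{CV}, whatever the earlier jumps are, the next one produces an additional displacement whose density under $\nu_*$ is at least $k(w)=\kappa_1\bar N(\e^a|w|)$. So the law in question dominates $\e^{-\Lambda_*}\sum_{n\ge1}k^{*n}(w)\d w/n!$. The term $n=1$ gives the first part of $h$.

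For the second part let $\varrho=2(|w|\vee1)/n$ and $r=2\e^a(|w|\vee1)$. In the integral $k^{*n}(w)$, restrict the $j$-th partial sum to $B(jw/n,\varrho/4)$ for $1\le j<n$. Then all increments have length at most $\varrho$. Since $\varrho\ge2/n$,
$$\frac{k^{*n}(w)}{n!}\ge\big(cn^{-d-1}\bar N(r/n)\big)^n\ge\Big(\frac{\bar N(r/n)}{\e n}\Big)^{Cn}.$$
Optimizing in $n$ and using \eqref{V} proves the claim.

(b) Take $Z$ independent of $L$. By (a), the left side of \eqref{HA} is at most $\E f(\widetilde X_t)$, where $\widetilde X$ is driven by $L+Z$. Let $g=\d\nu_*/\d\nu\le1$. The law of $L+Z$ has density $\e^{-\Lambda_*}\prod(1+g(\Delta L_s))$ with respect to that of $L$, the product being over the jumps in $[t-1,t]$. The $q'$-th moment of this density is at most $\exp(2^{q'}\Lambda_*)$ for every $q'\ge1$. So H\"older's inequality gives \eqref{HA}.

(c) By thinning, write $L=L'+Z$ with independent summands. The solution driven by $L'$ is within $\Xi_t+\sum_s|\Delta Z_s|$ of $Y_t(x)$ at time $t$. For a suitable $R_0$, this is at most $R_0$ with probability at least $1/2$. Now (a) gives \eqref{LB}.
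\end{proof}

There is a constant $M_1$ such that
\begin{equation}\label{NW}\bar\nu(r)\le CF(r/2)\ \ (r\ge1),\qquad\bar N(r)\le CW(r/4),\qquad\e^{-M_1V(r)}\le CW(r).\end{equation}
For the first bound, consider the event that $L$ has exactly one jump larger than $1$ in $[0,1]$. The second follows from $r^dN(r)\le C\bar\nu(r/2)$. For the third, \eqref{XI} and \eqref{LB} give $CF(r)\ge\P(|X_1(0)|>K_1r)\ge ch(K_1r+2+R_0)$, and we apply \eqref{V}.

The reverse comparison is an estimate in the spirit of Hoffmann-J{\o}rgensen's inequality \cite{HJ}. Let $L^{(r)}$ be $L$ with its jumps larger than $r$ removed.

\begin{lem}\label{L32}Suppose that $\bar\nu(r)={\rm O}(r^{-\gamma})$ as $r\to\infty$ for some $\gamma>0$, which is the case if $\beta>0$. For any $t,M>0$ there is $K$ such that
\begin{equation}\label{CH}\P\Big(\sup_{s\le t}|L_s^{(r)}|>Kr\Big)\le2d\,\e^{-MV(r)},\qquad r\ge1.\end{equation}
If $\beta>0$, then for any $M>0$ there are $C,K$ such that
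\begin{equation}\label{WU}W(r)\le C\big\{\bar N(r/K)+\e^{-MV(r/K)}\big\},\qquad r\ge0.\end{equation}
\end{lem}

\begin{proof}Since $N(u)\le Cu^{-d-\gamma}$ for $u\ge1$, there is $\vv\in(0,1/2)$ with $\int\bar N(|z|)^{1-2\vv}\d z<\infty$. Put $\theta=\vv V(r)/r$. Then
$$\e^{\theta u}\le\big(2\e V(r)/\bar N(u)\big)^{2\vv},\qquad0<u\le r.$$
This is clear for $u\le r/V(r)$. For larger $u$, take $n=\lceil r/u\rceil$ in the definition of $V$ to get $V(r)\le\frac{2r}u\log\frac{2\e r}{u\bar N(u)}$.

So, for a unit vector $v$,
$$\log\E\e^{\theta\langle v,L_1^{(r)}\rangle}\le\e^\theta\int_{\{|z|\le1\}}|z|^2\nu(\d z)+\int_{\{1<|z|\le r\}}\e^{\theta|z|}\nu(\d z)\le CV(r).$$
Apply Doob's inequality to the exponential martingales in the $2d$ coordinate directions. It bounds the probability in \eqref{CH} by $2d\exp[(Ct-\vv K/\sqrt d)V(r)]$, which proves \eqref{CH}.

Taking $t=1$, we obtain
\begin{equation}\label{FK}F(Kr)\le\bar\nu(r)+2d\,\e^{-MV(r)},\qquad r\ge1.\end{equation}
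For $s\ge1$, \eqref{NW} gives $\bar\nu(r)\le C(sr)^dN(r)+CF(sr/2)$. If $\beta>0$, we can fix $s$ so that the last term is at most $F(Kr)/2$. This proves \eqref{WU} for arguments at least $K$, and for smaller ones it is trivial.
\end{proof}

When $\beta>0$, \eqref{LB} and \eqref{WU} yield a constant $K_2$, depending only on $\nu$ and $a$, such that
\begin{equation}\label{LW}P_t(x,\d y)\ge cW(K_2|y-Y_t(x)|)\d y\ \ (t\ge1),\qquad\mu(\d y)\ge cW(K_2|y|)\d y.\end{equation}

We need one more consequence of $\beta>0$. For each $T>0$ there are $C,K$ such that, for a solution with any initial law $m$, any $t\le T$, $r\ge0$ and Borel set $D$,
\begin{equation}\label{SO}\P(X_t\in D,\ \Xi_t>r/4)\le CW(r/K)\Big\{|D|+\sup_{|D'|\le\e^{daT}|D|}m(D')\Big\}.\end{equation}
Indeed, given the noise, the probability of $\{X_t\in D\}$ is at most the supremum on the right. This settles bounded $r$. For large $r$, let $u\ge1$ be a small enough fixed multiple of $r$. By \eqref{CH}, the event that $\Xi_t>r/4$ and no jump in $[0,t]$ exceeds $u$ has probability at most $2d\,\e^{-M_1V(u)}$. By the Mecke formula \cite{M} and \eqref{FL}, the event that $X_t\in D$ and some jump exceeds $u$ has probability at most
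$$\int_0^t\E\int_{\{|z|>u\}}1_D(X_{s,t}(X_s+z))\nu(\d z)\d s\le\kappa_2T\e^{daT}N(u)|D|.$$
So \eqref{SO} follows from \eqref{NW}.

\begin{prp}\label{P33}Under \eqref{C1} there is $A\ge1$ such that
\begin{equation}\label{UB}P_t(x,B(y,1))\le AW(|y-Y_t(x)|/A),\qquad t\ge0,\ x,y\in\R^d.\end{equation}
Under \eqref{C2} this bound holds for $x=0$, and consequently \eqref{B1} holds.
\end{prp}

\begin{proof}Either condition forces $\beta>0$, and remains true with some $\gamma\in(0,\beta)$ in place of $\beta$. Put $m_t=P_t(x,\cdot)$ and $x_t=Y_t(x)$. In the second case $x_t=0$. We shall choose $T$ with $\e^{\lambda T}\ge2$, then $\ell\ge1$, and then $A$, so that
\begin{equation}\label{IN}m_t(B(y,\ell))\le AW(|y-x_t|/K),\qquad y\in\R^d,\end{equation}
where $K$ is the constant of \eqref{SO}. For large $A$, \eqref{IN} is trivial when $|y-x_t|\le r_1:=K+6\ell\e^{aT}$. For $t\le T$ and the remaining $y$, it follows from \eqref{SO}.

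Assume \eqref{IN} at time $t$, and let $r=|y-x_{t+T}|>r_1$. Start the solution from $m_t$, and split the event $\{X_T\in B(y,\ell)\}$ into three parts.

(a) If $\Xi_T\le\ell$, the initial point lies in $D=Y_T^{-1}B(y,2\ell)$. Set
$$s=|Y_T^{-1}(y)-x_t|/r\ge\e^{\lambda T},\qquad J=\sup_{B(y,3\ell)}\det\nabla Y_T^{-1}\le\e^{daT}.$$
Since $Y_T$ is a contraction, the $\ell$-neighbourhood of $D$ lies in $Y_T^{-1}B(y,3\ell)$. So a maximal $\ell$-separated subset of $D$ has at most $6^dJ$ points. Each of them is at distance at least $sr/2$ from $x_t$. By \eqref{IN} and $\gamma<\beta$,
$$m_t(D)\le CJs^{-d-\gamma}AW(r/K),$$
where $C$ does not depend on $T,\ell,K$. Under \eqref{C1}, $Js^{-d-\gamma}\le\e^{(da-(d+\gamma)\lambda)T}$, which tends to $0$ as $T\to\infty$.

In the second case we use $\nabla Y_T^{-1}(z)b(z)=b(Y_T^{-1}(z))$, together with $\|\nabla Y_T^{-1}\|\le\e^{aT}$ and $\lambda|z|\le|b(z)|\le\|\nabla b\|_\infty|z|$. Hadamard's inequality gives
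$$\det\nabla Y_T^{-1}(z)\le\e^{(d-1)aT}\frac{|b(Y_T^{-1}(z))|}{|b(z)|}\le C\e^{(d-1)aT}s,\qquad z\in B(y,3\ell).$$
Hence $Js^{-d-\gamma}\le C\e^{((d-1)a-(d-1+\gamma)\lambda)T}$, which again tends to $0$. In both cases, fix $T$ so that $m_t(D)\le\frac A4W(r/K)$.

(b) If $\ell<\Xi_T\le r/4$, then $|X_T^{-1}(y)-x_t|\ge\e^{\lambda T}(r-\Xi_T)\ge3r/2$. Given the noise, $X_T^{-1}B(y,\ell)$ is thus covered by $C\e^{daT}$ balls of radius $\ell$, whose centres are at distance at least $r$ from $x_t$. This part has probability at most $C\e^{daT}\P(\Xi_T>\ell)AW(r/K)$. Fix $\ell$ so that this is at most $\frac A4W(r/K)$.

(c) By \eqref{SO}, the part with $\Xi_T>r/4$ has probability at most $\frac A2W(r/K)$ if $A$ is large.

Thus \eqref{IN} holds at time $t+T$, and so at all times. Letting $t\to\infty$ with $x=0$ gives \eqref{B1}.
\end{proof}

To pass from balls to densities, let $\nu_0$ be the restriction of $\nu$ to a set of mass $\Lambda_0\in(0,\infty)$. Let $Z^0$ be the sum of the jumps of $L$ in this set, and let $X^0,P_t^0$ be the solution and semigroup for the noise $L-Z^0$. Decomposing the stationary process at the last jump of $Z^0$, we get
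\begin{equation}\label{LJ}\mu=\int_0^\infty\e^{-\Lambda_0t}(\mu*\nu_0)P_t^0\,\d t.\end{equation}
In particular, $\mu$ has a density $p$.

\begin{lem}\label{L34}$(1)$ If $\Lambda>da$, there are $C,R$ such that $p(y)\le C\mu(B(y,R))$ for a.e. $y$.

$(2)$ Under \eqref{HW}, there are $t_0,C,R$ such that $P_t(x,\d y)\le CP_t(x,B(y,R))\d y$ for all $x$ and $t\ge t_0$.
\end{lem}

\begin{proof}(1) Take $\nu_0=1_{\{\delta<|z|<1/\delta\}}\nu$ with $\Lambda_0>da$. By \eqref{CV}, the density of $(\mu*\nu_0)P_t^0$ at $y$ is at most $C\e^{dat}\mu P_t^0(B(y,1/\delta))$. By \eqref{FL}, $|X_t-X_t^0|\le\sum_{s\le t}\e^{-\lambda(t-s)}|\Delta Z_s^0|$. This sum is independent of $X^0$ and has mean at most $\Lambda_0/(\lambda\delta)$. Hence $\mu P_t^0(B(y,1/\delta))\le2\mu(B(y,R))$ with $R$ independent of $t$. Now use \eqref{LJ}.

(2) By the Markov property, it suffices to consider $t=t_0$. By thinning, mark some jumps of $L$ so that the marked ones have L\'evy measure $\kappa_1N(|z|)1_{\{|z|\le1\}}\d z$. For $j\ge0$, let $\Lambda^j$ be the rate of marked jumps larger than $2^{-j}$, and let $\widehat X^j$ be the solution with these jumps removed. By \eqref{HW}, $\Lambda^j\ge cj$ for large $j$.

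Distinguish the dyadic interval $(2^{-j-1},2^{-j}]$ containing the size of the largest marked jump in $[0,t_0]$. The Mecke formula and \eqref{CV} give
$$P_{t_0}(x,\d y)\le\kappa_1t_0\e^{dat_0}\sum_{j\ge0}N(2^{-j-1})\e^{-t_0\Lambda^j}\P\big(|\widehat X_{t_0}^j-y|\le1\big)\d y.$$
Since $N(2^{-j-1})\le C2^{(d+2)j}$, we can fix $t_0$ with $\sum_jN(2^{-j-1})\e^{-t_0\Lambda^j}<\infty$. By symmetry, the removed jumps sum to a martingale. It is independent of $\widehat X^j$, and its second moment is bounded in $j$. By Doob's inequality and Gronwall's lemma, $\P(|\widehat X_{t_0}^j-y|\le1)\le2P_{t_0}(x,B(y,R))$ for some $R$ independent of $j,x,y$.
\end{proof}

\section{From upper bounds to the $\Phi$-entropy inequality}

\begin{prp}\label{P41}Let $\beta>0$. For every $A\ge1$ there are $T,C>0$ such that the following assertions hold for all probability measures $m$ and all $x_0\in\R^d$.
\begin{enumerate}
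\item[$(1)$] If $m(B(x,1))\le AW(|x-x_0|/A)$ for all $x$, then $mP_T\in\I(u^2,C)$.
\item[$(2)$] If $m(\d x)\le AW(|x-x_0|/A)\d x$, then $mP_T\in\I(u\log u,C)$.
\end{enumerate}
\end{prp}

\begin{proof}No constant below depends on $m$ or $x_0$. Write $|x|_0=|x-x_0|$. Since $W(|\cdot|)$ is integrable, there is $R_1\ge1$ such that $B=B(x_0,R_1)$ satisfies $m(B)\ge1/2$. Let $M=4M_0+d+1$. By \eqref{WU} we can fix $C_1$ and $K$ with
\begin{equation}\label{SP}AW(|x|_0/A)\le C_1\bar N(|x|_0/K)+C_1\e^{-Mv(x)},\qquad v(x):=V(|x|_0/K).\end{equation}
By \eqref{V}, $\e^{-(d+1)v}$ is integrable. Fix $S\ge1$ with $\e^{\lambda S}\ge4(K+R_1+\e^a)$. Put $m'=mP_{2S}$, and let $\|\cdot\|_q$ be the norm of $L^q(m')$. By \eqref{FL},
\begin{equation}\label{DI}2|X_{2S}(y)-X_{2S}(x')|\le(|x|_0/K)\vee1,\qquad y\in B(x,1),\ x'\in B.\end{equation}
Moreover, $1\le C\e^{M_0v(x)}h(|w|)$ when $|w|\le(|x|_0/K)\vee1$. By \eqref{HA},
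\begin{equation}\label{HB}\inf_{x'\in B}\E\int g(X_{2S}(x')+w)h(|w|)\d w\le2C_q\|g\|_q,\qquad g\ge0,\ q>1.\end{equation}

A radius $\rho\ge R_1$ will be chosen below. Given $\rho$, put $K'=2(K\vee\rho)$ and take $T\ge2S$ with $\e^{\lambda T}\ge2K'$. For $f\in\B_b^+$ write
$$G=P_Tf,\qquad G_B=m(G1_B)/m(B),\qquad\EE(f)=mP_T(\Gamma(f)).$$
For $x'\in B$ we have $\bar N(|x|_0/K')\le N(\e^{-\lambda T}|x-x'|)$. So convexity of $\Psi$ and \eqref{GR} give
\begin{equation}\label{OJ}\int\Psi(G(x),G_B)\bar N(|x|_0/K')\d x\le2\kappa_1^{-1}\e^{daT}\EE(f).\end{equation}

(a) \emph{Proof of} (1). Partition $\R^d$ into congruent cubes $\Delta$ of diameter $1$ and centres $x_\Delta$. Let $G_\Delta$ be the Lebesgue average of $G$ on $\Delta$. By Jensen's inequality and \eqref{GR},
$$\sum_\Delta\int_\Delta(G-G_\Delta)^2\d m\le C\EE(f).$$
By \eqref{SP},
$$m(\Delta)\le C\inf_{x\in\Delta}\bar N(|x|_0/K')+C_1\e^{-Mv(x_\Delta)}1_{\{|x_\Delta|_0>\rho\}}.$$
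By \eqref{FL}, \eqref{DI} and \eqref{HB}, $\int_\Delta P_{2S}g\,\d x\le C_2\e^{M_0v(x_\Delta)}\|g\|_2$ for $g\ge0$, where $C_2$ does not depend on $\rho$ or $T$. Apply this to $g=|P_{T-2S}f-G_B|$ and use \eqref{OJ}. We obtain
$$m\big((G-G_B)^2\big)\le C\EE(f)+C_3\Big(\sum_{|x_\Delta|_0>\rho}\e^{-(M-2M_0)v(x_\Delta)}\Big)mP_T\big((f-G_B)^2\big),$$
with $C_3$ independent of $\rho$ and $T$. Choose $\rho$ so that the coefficient of the last term is at most $1/2$. By \eqref{FT}, $mP_T((f-G_B)^2)\le C\EE(f)+m((G-G_B)^2)$, and (1) follows.

(b) From now on we assume the hypothesis of (2). Write $m=m_1+m_2$, where
$$m_2(\d x)=1_{\{|x|_0>\rho\}}\min\Big\{\frac{m(\d x)}{\d x},\,C_1\e^{-Mv(x)}\Big\}\d x.$$
Then $m_1(\d x)\le C\bar N(|x|_0/K')\d x$ and $m_1(\R^d)\ge1/2$. For $\delta\in(0,1)$, let $E$ be the event that $L$ has a jump larger than $\delta$ in $[0,S]$. Put
$$Q_1g(x)=\E[g(X_{2S}(x))1_E],\qquad Q_0=P_{2S}-Q_1.$$
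We claim that $\delta$ can be fixed so that, for any $q>1$ and $\vv\in(0,1)$, all large $\rho$ satisfy
\begin{equation}\label{QQ}m_2\big((Q_1g)^2\big)\le\vv\|g\|_q^2,\qquad m_2(Q_0g)\le\vv\|g\|_1,\qquad g\ge0.\end{equation}

We have $1_{\{|z|>\delta\}}\nu(\d z)\le C\bar N(|z|)\d z$. So the Mecke formula and \eqref{CV} give
$$Q_1g(x)\le C\,\E\int g(X_{2S}(x)+w)\bar N(2\e^a|w|)\d w.$$
Let $x'\in B$ and $w_1=X_{2S}(x)-X_{2S}(x')$. If $|w|\ge2|w_1|$, then $\bar N(2\e^a|w-w_1|)\le\bar N(\e^a|w|)$. Otherwise $|w|\le(|x|_0/K)\vee1$ by \eqref{DI}. In both cases $\bar N(2\e^a|w-w_1|)\le C\e^{M_0v(x)}h(|w|)$. Thus \eqref{HB} yields $Q_1g\le C_{q,\delta}\e^{M_0v}\|g\|_q$, which implies the first bound in \eqref{QQ}.

For the second bound, let $X^{(\delta)}$ be the flow driven by $L^{(\delta)}$, and put $\zeta=|X_S^{(\delta)}(x_0)-Y_S(x_0)|$. A L\'evy process with jumps bounded by $\delta$ has, at any fixed time, a tail ${\rm o}(\e^{-\theta r\log r})$ for each $\theta<1/\delta$; see \cite[Theorem 26.1]{SA}. By Gronwall's lemma, Ottaviani's inequality and $V(r)={\rm O}(r\log r)$, we can therefore fix $\delta$ so that
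$$\P(\zeta>r/2)\le C\e^{-4M_0V(r)},\qquad r\ge0.$$
Let $m_3$ be the image of $m_2\otimes\P$ under $X_S^{(\delta)}$, and let $r=|y-Y_S(x_0)|$. If $\zeta\le r/2$, the preimage $x$ of $y$ under $X_S^{(\delta)}$ satisfies $|x|_0\ge Kr$, so that $v(x)\ge V(r)$. Hence the density of $m_3$ at $y$ is at most
$$C_1\e^{daS}\e^{-V(\rho/K)}\big\{\e^{-(M-1)V(r)}+\P(\zeta>r/2)\big\}\le C\e^{-V(\rho/K)}\e^{-4M_0V(r)}.$$
On the other hand, \eqref{LB} and \eqref{V} give $mP_S(\d y)\ge\frac14h(r+1+R_0)\d y\ge c\,\e^{-4M_0V(r)}\d y$. So $m_3\le\vv\,mP_S$ for large $\rho$. Since $m_2Q_0\le m_3P_S$, the claim follows.

(c) For $u\ge0$ let
$$\varphi(u)=(1+u)\log(1+u)-u=\int_0^\infty\frac{(u-s)^+}{1+s}\d s.$$
This function is convex, and $\varphi(tu)\le t^2\varphi(u)$ for $t\ge1$. We show that, for large $\rho$,
\begin{equation}\label{OR}m_2(\varphi(P_{2S}g))\le\tfrac1{30}m'(\varphi(g))\quad\text{whenever }g\ge0,\ \|g\|_1\le2.\end{equation}
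Put $g_1=g\wedge1$ and $g_2=(g-1)^+$. Then $g_1^2\le3\varphi(g)$, $g_2\le2\varphi(g)$, and
$$\varphi(P_{2S}g)\le3\big\{\varphi(Q_0g)+\varphi(Q_1g_1)+\varphi(Q_1g_2)\big\}.$$
Let $k\ge1$, and use \eqref{QQ} with $q=1+\frac1{6k}$. Since $\varphi(Q_0g)\le Q_0\varphi(g)$ and $\varphi(u)\le u^2/2$, the first two terms in braces have total $m_2$-integral at most $3\vv\,m'(\varphi(g))$.

For the third term we truncate as in the Marcinkiewicz interpolation theorem. With $\tau_s=(1+s)^k-1$,
$$(Q_1g_2-s)^+\le Q_1(g_2-\tau_s)^++s^{-1/2}\big(Q_1(g_2\wedge\tau_s)\big)^{3/2}.$$
We have $m_2Q_1\le m'$ and $\int_0^\infty(u-\tau_s)^+\frac{\d s}{1+s}=\varphi(u)/k$. Moreover, since $\|g_2\|_1\le2$ and $1\le\frac3{2q}\le\frac32$,
$$m_2\big((Q_1(g_2\wedge\tau_s))^{3/2}\big)\le\vv^{3/4}\big(\tau_s^{q-1}\|g_2\|_1\big)^{\frac3{2q}}\le2\vv^{3/4}(1+s)^{1/4}\|g_2\|_1.$$
As $s^{-1/2}(1+s)^{-3/4}$ is integrable on $(0,\infty)$, we arrive at
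$$m_2(\varphi(P_{2S}g))\le\big(3/k+C_4\vv^{3/4}\big)m'(\varphi(g))$$
with an absolute constant $C_4$. Choosing $k$, then $\vv$, and then $\rho$ proves \eqref{OR}.

(d) \emph{Proof of} (2). Let $\Phi(u)=u\log u$. By homogeneity we may assume $mP_T(f)=m(G)=1$. The function $\psi(u)=\Psi(u,1)$ satisfies $\varphi(|u-1|)\le\psi(u)\le3\varphi(|u-1|)$. With $\bar G=m_1(G)/m_1(\R^d)$,
$$\Ent_m^\Phi(G)=m_1(\Psi(G,\bar G))+m_1(\R^d)\psi(\bar G)+m_2(\psi(G)).$$
The first term is at most $m_1(\Psi(G,G_B))$, hence at most $C\EE(f)$ by \eqref{OJ}. Since $|\bar G-1|\le2m_2(|G-1|)$, Jensen's inequality bounds the other two terms by $15\,m_2(\varphi(|G-1|))$.

Now $|G-1|\le P_{2S}g$ for $g=|P_{T-2S}f-1|$. This $g$ satisfies $\|g\|_1\le2$ and $m'(\varphi(g))\le\Ent^\Phi_{mP_T}(f)$. By \eqref{FT} and \eqref{OR},
$$\Ent^\Phi_{mP_T}(f)=m\big(P_T\Phi(f)-\Phi(P_Tf)\big)+\Ent^\Phi_m(G)\le C\EE(f)+\tfrac12\Ent^\Phi_{mP_T}(f).$$
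The left side is finite, so (2) follows.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We use two simple facts. First, by iteration,
\begin{equation}\label{IX}\limsup_{r\to\infty}\frac{F(sr)}{F(r)}<s^{-\gamma}\text{ for some }s>1,\ \gamma\ge0\quad\Longrightarrow\quad\beta>\gamma.\end{equation}
Second, suppose that $\Var_m(P_t1_D)\le\e^{-t/C_0}\Var_{mP_t}(1_D)$. By Chebyshev's inequality,
\begin{equation}\label{SET}mP_t(D)\le\tfrac14,\quad P_t1_D\ge\tfrac12\text{ on }D'\quad\Longrightarrow\quad m(D')\le16\e^{-t/C_0}mP_t(D).\end{equation}

\begin{lem}\label{L51}$(1)$ If $\mu\in\I(u^2,C_0)$, then $\beta>0$ and \eqref{B1} holds.

$(2)$ If $P_t(x,\cdot)\in\I(u^2,C_0)$ for all $t$ and $x$, then $\beta>0$ and
$$P_t(x,B(y,1))\le CW\Big(\frac{|y-Y_t(x)|}{16K_1}\Big),\qquad t\ge0,\ x,y\in\R^d.$$
\end{lem}

\begin{proof}(a) In both cases $\Var_\mu(P_tf)\le\e^{-t/C_0}\Var_\mu(f)$. In case (1) this is \eqref{DE}. In case (2), apply \eqref{DE} to $m=P_s(0,\cdot)$ and $f\in C_b$, let $s\to\infty$, and use density in $L^2(\mu)$.

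Put $\bar\mu(r)=\mu(\{|x|>r\})$. Apply \eqref{SET} to $D=\{|x|>r\}$ and $D'=\{|x|>2\e^{at}r\}$, with $t$ large and fixed. This gives $s_0>1$ such that $\bar\mu(s_0r)\le\bar\mu(r)/2$ for large $r$. If $\e^{\lambda t}\ge2s_0$, invariance implies $\bar\mu(r)\le\bar\mu(s_0r)+\P(\Xi_t>r/2)$. By \eqref{XI}, it follows that $\bar\mu(r)\le CF(r/K)$.

Conversely, the stationary solution satisfies $|L_1|\le(2+\|\nabla b\|_\infty)\sup_{s\le1}|X_s|$. For large $r$, the strong Markov property, \eqref{FL} and the tightness of $\Xi$ give $\P(\sup_{s\le1}|X_s|>2\e^ar)\le2\bar\mu(r)$. So $F(Kr)\le2\bar\mu(r)$ for large $r$. Combining these bounds, $F(K^2s_0^nr)\le C2^{-n}F(r)$ for all $n$ and large $r$. Hence $\beta>0$ by \eqref{IX}.

(b) Let $(m,x_0)$ be $(\mu,0)$ in case (1) and $(P_t(x,\cdot),Y_t(x))$ in case (2). By \eqref{XI}, $m(\{|\cdot-x_0|>r\})\le CF(r/K_1)$. Take $\gamma\in(0,\beta)$, so that $N(r)\le Cr^{-d-\gamma}$ for $r\ge1$. For $\ell\ge2$ let
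$$g(x)=(1+|x-y|/\ell)^{-(d+\gamma)/2},\qquad\varrho=\ell+|x-y|.$$
If $|z|\le\varrho/2$, then $|g(x+z)-g(x)|\le Cg(x)(1\wedge\frac{|z|}\ell)$. Also,
$$\int_{\{|z|>\varrho/2\}}g(x+z)^2\nu(\d z)\le C\varrho^{-d-\gamma}\ell^d=C\ell^{-\gamma}g(x)^2.$$
So, for $\Phi(u)=u^2$,
$$\Gamma(g)\le C\Big\{\ell^{-\gamma}+\int\Big(1\wedge\frac{|z|^2}{\ell^2}\Big)\nu(\d z)\Big\}g^2.$$
Fix $\ell$ such that $\Gamma(g)\le g^2/(8C_0)$.

Let $r=|y-x_0|$ be large, let $g_r$ be the value of $g$ on $\partial B(y,r/2)$, and put $f=(g-g_r)^+$. Then $m(f>0)\le1/2$, so that $m(f^2)\le2C_0m(\Gamma(f))$. Everywhere we have $\Gamma(f)\le\Gamma(g)\le(f^2+g_r^2)/(4C_0)$. On $\{|\cdot-x_0|\le r/4\}$ we have $\Gamma(f)\le CN(r/4)$. Therefore, by \eqref{NW},
$$m(f^2)\le C\big\{r^{-d}F(r/(4K_1))+N(r/4)\big\}\le CW(r/(16K_1)).$$
Since $f\ge c$ on $B(y,1)$, this gives the required bound for large $r$. For bounded $r$ it is trivial.
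\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]The density exists by \eqref{LJ}. Sufficiency in (1) and (2) follows from Proposition \ref{P41} with $m=\mu$, together with Lemma \ref{L22}. Clearly \eqref{B2} implies \eqref{B1}, and the converse holds for $\Lambda>da$ by Lemma \ref{L34}(1).

Now let $\mu\in\I(\Phi,C_0)$. By Lemmas \ref{L22} and \ref{L51}, $\beta>0$ and \eqref{B1} holds. It remains to prove \eqref{B2} when $\Phi$ is not balanced and $\Lambda<\infty$.

Choose $u\ne v$ with $C_0\Lambda\Psi(v,u)\le\frac14\Psi(u,v)$, and take $f=u1_D+v1_{D^c}$. If $\mu(D)$ is small enough, then
$$\tfrac12\mu(D)\Psi(u,v)\le\Ent_\mu^\Phi(f)\le C_0\big\{\Lambda\mu(D)\Psi(v,u)+(\mu*\nu)(D)\Psi(u,v)\big\}.$$
Since $\mu$ has no atoms, we get $\mu\le4C_0\,\mu*\nu$.

Take $\delta\le1$ such that $\pi=4C_01_{\{|z|\le\delta\}}\nu$ has mass at most $1/2$. By \eqref{B1} and \eqref{NW},
$$\int\bar N(|y-x|)\mu(\d x)\le\bar N(|y|/2)+C\sup_{|x|\ge|y|/2}\mu(B(x,1))\le CW(|y|/K).$$
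Thus $p\le\pi*p+CW(|\cdot|/K)$ a.e. Iterating, and noting that $\pi^{*n}*p\to0$ in $L^1$, we see that $p$ is bounded. So $\bar p(r)=\operatorname{ess\,sup}_{|y|\ge r}p(y)$ is finite, and $\bar p(r)\le\frac12\bar p(r-1)+CW(r/K)$ for $r\ge1$. Hence
$$\bar p(2r)\le2^{-\lfloor r\rfloor}\bar p(r)+CW(r/K).$$
On the other hand, let $\e^{\lambda T}=4$. If $|y|\ge r$ and $\Xi_T\le r/4$, then $|X_T^{-1}(y)|\ge2r$. So $\mu=\mu P_T$, \eqref{FL}, \eqref{SO} and the boundedness of $p$ give
$$\bar p(r)\le\e^{daT}\bar p(2r)+CW(r/K).$$
The last two displays imply $\bar p(r)\le CW(r/K)$ for large $r$. This proves \eqref{B2}.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{Cor}}

\begin{proof}[Proof of Theorem \ref{T1}](a) \emph{Sufficiency.} For (2), combine Proposition \ref{P33} with Theorem \ref{T2}. For (1), Proposition \ref{P33} shows that $m=P_t(x,\cdot)$ and $x_0=Y_t(x)$ satisfy the hypothesis of Proposition \ref{P41}(1), uniformly in $t$ and $x$. Under \eqref{HW}, they also satisfy that of Proposition \ref{P41}(2) for $t\ge t_0$, by Lemma \ref{L34}(2). Together with Lemma \ref{L22}, this proves \eqref{SE} for large times. Bounded times are covered by \eqref{FT}.

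(b) \emph{Necessity of} \eqref{C2}. Take $b(x)=-(\lambda x_1,ax_2,\dots,ax_d)$ and suppose that $\mu\in\I(\Phi,C_0)$. Then $\mu\in\I(u^2,C_0)$, $\beta>0$, and \eqref{B1} holds. Put $\beta_0=(d-1)(a-\lambda)/\lambda$. For $t>0$ and $s=\e^{\lambda t}$ let
$$D'=[2sr,3sr]\times[-sr,sr]^{d-1},\qquad D=[r,4r]\times[-2sr\e^{-at},2sr\e^{-at}]^{d-1}.$$
For fixed $t$ and large $r$, the conditions in \eqref{SET} hold with $m=\mu$. Moreover, \eqref{B1} and \eqref{LW} give
$$\mu(D)\le Cs^{-\beta_0}F(r/K),\qquad\mu(D')\ge cF(Ksr),$$
with $c,C,K$ independent of $t$. Hence
$$\limsup_{r\to\infty}\frac{F(K^2sr)}{F(r)}\le C\e^{-t/C_0}s^{-\beta_0}.$$
For large $t$ the right side is less than $(K^2s)^{-\beta_0}$. So \eqref{IX} yields $\beta>\beta_0$, which is \eqref{C2}.

(c) \emph{Necessity of} $\Lambda>da$. Let $\Lambda\le da$ and $b(x)=-ax$. Between jumps, the solution obeys $\dot x=-a(x-x_*)$ for some $x_*\in\R^d$. By \eqref{LB}, $\mu$ charges every ball. So the density $p_1$ of $\mu*\nu$ has a positive lower bound on $B(x_*,1/2)$. Formula \eqref{LJ} with $\nu_0=\nu$ gives
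$$p(x_*+y)=\int_0^\infty\e^{(da-\Lambda)t}p_1(x_*+\e^{at}y)\d t\ge c\log\frac1{2|y|}\quad\text{for a.e. }|y|<\tfrac12.$$
Thus \eqref{B2} fails. By Theorem \ref{T2}, \eqref{PE} fails for every $\Phi$ that is not balanced.

(d) \emph{Necessity of} \eqref{C1}. If $\beta=0$, then \eqref{SE} fails for every drift, by Lemmas \ref{L22} and \ref{L51}. So assume $0<\beta\le\beta_1:=d(a-\lambda)/\lambda$. We construct a counterexample
$$b(x)=-(g(x_1),\dots,g(x_d)),$$
where $g\in C^1(\R)$ is odd and $\lambda\le g'\le a$. All such drifts satisfy $\|\nabla b\|_\infty\le a$. So $K=16K_1\vee K_2$, and a number $R$ with $\sup_t\P(\Xi_t>R)\le1/4$, can be fixed before $g$ is chosen.

Put $s_k=\e^{\lambda k}$ and $\ell_1=1$. We choose large numbers $r_k$ inductively, and set $u_k=r_k^{1/4}$ and $\ell_{k+1}=r_k^2+1$. Since $\beta\le\beta_1$, \eqref{IX} allows us to take $r_k$ as large as we wish subject to
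\begin{equation}\label{RK}F(2Ks_kr_k)\ge\tfrac12(8K^2s_k)^{-\beta_1}F\big(r_k/(4K)\big).\end{equation}
Let $g'=a$ on $[\ell_k,u_k^2]$ and $g'=\lambda$ on $[u_k^2+1,r_k^2]$, with continuous interpolation elsewhere. Then
$$|g(u)-au|\le a\ell_k\ \text{ for }|u|\le u_k^2,\qquad|g(u)-\lambda u|\le a(u_k^2+1)\ \text{ for }|u|\le r_k^2.$$
Set
$$D'_k=[-\e^{ak}u_k,\e^{ak}u_k]^d,\qquad D_k=[-3u_k,3u_k]^d,\qquad y_k=(s_kr_k,0,\dots,0).$$
We compare $Y_k$ with the linear flows of rates $a$ and $\lambda$. If $r_k$ is large enough in terms of $k$ and $\ell_k$, then $u_k\ge R\vee1$, $r_k>4R$, and
$$Y_k(D_k')\subset[-2u_k,2u_k]^d,\qquad{\rm dist}(Y_k(y_k),D_k)\ge r_k/4,\qquad D_k'\subset B(y_k,2s_kr_k).$$
Thus the conditions in \eqref{SET} hold for $t=k$ and $m=P_1(Y_1^{-1}(y_k),\cdot)$.

Suppose that \eqref{SE} holds for this drift with constant $C_0$. By Lemma \ref{L22}, so does its version for $u^2$. Then Lemma \ref{L51}(2) and \eqref{LW} give
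$$mP_k(D_k)\le Cu_k^dW\big(r_k/(4K)\big),\qquad m(D_k')\ge c\,\e^{dak}u_k^dW(2Ks_kr_k),$$
with $c,C$ independent of $k$. Since $\e^{dak}s_k^{-d}=s_k^{\beta_1}$, \eqref{DE} and \eqref{SET} imply
$$s_k^{\beta_1}F(2Ks_kr_k)\le C\e^{-k/C_0}F\big(r_k/(4K)\big).$$
This contradicts \eqref{RK} for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]In both situations of (1), with $\gamma=\alpha$ in the first, we have $\bar\nu(sr)\le Cs^{-\gamma}\bar\nu(r)$ for $s\ge1$ and large $r$. Use \eqref{FK} with $M=M_1+\gamma$, followed by \eqref{V} and \eqref{NW}:
$$F(Ksr)\le Cs^{-\gamma}\big\{\bar\nu(r)+\e^{-M_1V(r)}\big\}\le Cs^{-\gamma}F(r/2).$$
Hence $\beta\ge\gamma$. In the first situation \eqref{NW} also gives $F(r)\ge cr^{-\alpha}$ for large $r$, so $\beta=\alpha$. In (2) we have $\beta=\infty$, and Theorem \ref{T1} applies.
\end{proof}

\end{document}
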